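\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}

\title{Random uniform sampling of hypergraphs\\ with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time algorithm that samples, and approximately counts, simple $k$-uniform hypergraphs with a given degree sequence. It works at every density and for highly irregular degrees, provided that the sequence lies sufficiently deep in its polytope of fractional realizations. The required depth is optimal up to the exponent of a logarithm. For dense sequences, relative distance $(\log n)^{-c}$ from the boundary is enough, while at distance $(\log n)^{-C}$ a polynomial algorithm would contradict the randomized exponential time hypothesis.
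\end{abstract}

\section{Introduction}

A {\em $k$-graph} on $[n]$ is a set of $k$-element subsets of $[n]$, called edges. For a sequence $d=(d_1,\dots,d_n)$ of positive integers let $\cH(d)$ be the set of its {\em realizations}, the $k$-graphs in which each vertex $v$ lies in exactly $d_v$ edges. We write $M=\sum_v d_v$ and $\Delta=\max_v d_v$, and we always assume that $k$ divides $M$. A uniformly random realization is the basic null model for a network with known degrees, so one would like to generate it efficiently.

For $k=2$ this problem is now settled. Kannan, Tetali and Vempala (1999, \cite{KTV}) conjectured that the swap Markov chain mixes rapidly for all degrees. Mikl\'os, Erd\H{o}s and Soukup (2013, \cite{MES}) verified this for half-regular bipartite graphs. The conjecture was recently proved for all bipartite sequences by Fu, Qin and Wang (2026, \cite{FQW}), and for all graphical sequences in \cite{OAI}.

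For $k\ge3$ much less is known. Deza, Levin, Meesum and Onn (2018, \cite{DLMO}) showed that deciding whether $\cH(d)$ is empty is NP-complete, so some restriction is unavoidable. Logsdon, Maheshwari, Mikl\'os and Zhang (2024, \cite{LMMZ}) found, for $k=3$, the ranges of dense degrees in which this decision is easy. As for sampling, the incidence graph of a $k$-graph is half-regular, so the theorem of \cite{MES} applies to it, but the output may have repeated edges. Dyer, Greenhill, Kleer, Ross and Stougie (2021, \cite{DGKRS}) showed that rejecting such outputs is efficient if $\Delta=o(\min\{M^{1/2},M^{1-2/k}\})$, and for regular degrees $o(n^{k/2-1})$. For $k=3$ this stops at degrees of order $\sqrt n$, while the possible range goes up to $n^2/2$. There is also an asymptotically uniform sampler for sparse sequences \cite{KVV}, and an asymptotic formula for $|\cH(d)|$ when the degrees are large and mutually comparable \cite{GIMM}.

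Our restriction is geometric and does not limit the density. For a set $S$ of $k$ or $k-1$ vertices put
\[
q_S=M^{1-k}\prod_{v\in S}d_v .
\]
Up to a constant factor, $q_e$ is the usual first guess for the probability of the edge $e$.

\begin{definition}
The sequence $d$ is {\em $K$-interior} ($K\ge 2$) if for every real vector $d'$ with $|d'_v-d_v|\le d_v/K$ there are numbers $p'_e$, one for each $k$-set $e$, such that
\[
0\le p'_e\le\min\{1,Kq_e\}\quad\text{for all }e,\qquad \sum_{e\ni v}p'_e=d'_v\quad\text{for all }v.
\]
\end{definition}

\begin{theorem}\label{th:main}
Fix $k\ge3$ and $\eps>0$. There are a polynomial time almost uniform sampler for $\cH(d)$ and an FPRAS for $|\cH(d)|$ on the class of all $(\log M)^{1/20}$-interior sequences with $\Delta\le M^{1-\eps}$.
\end{theorem}

\noindent No lower bound on the degrees is needed. For example, the theorem covers all sequences with $\Delta^k=o(M^{k-1})$ and all power laws of exponent greater than $2$ (Lemma~\ref{lm:examples}).

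For dense sequences we can locate the limit of tractability. The {\em degree polytope} is the convex hull of the degree sequences of all $k$-graphs on $[n]$. We say that $d$ has {\em margin} $\delta$ if this polytope contains every vector within $\ell_\infty$-distance $\delta n^{k-1}$ of $d$.

\begin{theorem}\label{th:dense}
Fix $k\ge3$ and consider the sequences of margin $\delta=\delta(n)$.
\begin{enumerate}[{\rm (i)}]
\item For $\delta=(\log n)^{-1/(20k)}$ there are a polynomial time almost uniform sampler and an FPRAS.
\item For $\delta=(\log n)^{-C}$ with a suitable $C=C(k)$, neither exists, unless $3$-SAT has a randomized algorithm running in time $2^{o(m)}$ on formulas with $m$ variables.
\item For $\delta=n^{-\eps}$ with any fixed $\eps>0$, neither exists, unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

\noindent This hardness does not come from the existence problem, since every sequence of margin $k/n$ has a realization (Corollary~\ref{cor:exists}).

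Our sampler does not use swaps, and its running time is a polynomial of high degree. It runs a birth and death chain on partial realizations in which some edges still miss one vertex. These vertices are filled in at the end by an operation resembling the Curveball trade \cite{Strona}, whose outcomes can be counted exactly. In this way the $n$ rigid degree constraints turn into a smooth and almost convex potential.

\section{Basic definitions and preliminaries}

An {\em almost uniform sampler} reaches total variation distance $\xi$ from the uniform distribution in time polynomial in $M$ and $\log(1/\xi)$. An {\em FPRAS} achieves relative error $\xi$ with probability $3/4$ in time polynomial in $M$ and $1/\xi$. Sequences with bounded $M$ can be treated by exhaustive search, so we assume that $M$ is large.

The {\em mass} of a vertex set is the sum of its degrees. We write $S+u$ for $S\cup\{u\}$ and $\one_u$ for a unit vector. We often use that $\sum_{e\ni v}q_e\le d_v$, and that the edges through $v$ having another vertex in a set of mass $\mu M$ contribute at most $\mu d_v$ to this sum.

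The following lemma is the counting form of the well-known balancing hinge flip (see \cite{LMMZ}).

\begin{lemma}\label{lm:hinge}
Consider a random $k$-graph with independent edges whose law is invariant under exchanging $u$ and $v$. If $d_u\ge d_v+2$, then the degree sequence $d-\one_u+\one_v$ is at least as likely as $d$.
\end{lemma}
\begin{proof}
Condition on the edges containing both or neither of $u,v$, and on how many of $S+u$, $S+v$ are present for each $(k-1)$-set $S$ avoiding $u,v$. Let $m$ sets have exactly one. If $d$ is still possible, it requires a certain number $a\ge m/2+1$ of these sets to choose $u$. Now use $\binom{m}{a-1}\ge\binom ma$.
\end{proof}

\begin{corollary}\label{cor:exists}
Every sequence of margin $k/n$ has a realization.
\end{corollary}
\begin{proof}
Let $d$ be non-increasing. A basic fractional realization of $d+kn(\one_1-\one_n)$ has at most $n$ non-integral entries. Round them, preserving their sum. The degrees change by at most $kn$ in $\ell_1$-norm, so they still majorize $d$. Apply Lemma~\ref{lm:hinge} repeatedly.
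\end{proof}

\begin{lemma}\label{lm:examples}
{\rm (a)} A sequence of margin $\delta$ is $\delta^{-k}$-interior and has $\Delta\le M/(\delta n)$.

\noindent{\rm (b)} Let $\Delta=o(M)$. If for some $\theta$ the vertices of degree above $\theta$ have mass $o(M)$ and $\Delta\theta^{k-1}=o(M^{k-1})$, then $d$ is $O(1)$-interior.
\end{lemma}
\begin{proof}
(a) We have $\delta n^{k-1}\le d_v\le n^{k-1}$ for all $v$, so $q_e\ge\delta^k$ for all $e$.

(b) Choose any $y_v\in\{1/2,2\}$ and let $\bar y=\sum_v y_vd_v/M$. Put $p'_e=(k-1)!\,\bar y^{1-k}q_e\prod_{v\in e}y_v$ if $e$ has at most one vertex of degree above $\theta$, and $p'_e=0$ otherwise. Then $p'_e=O(q_e)$, $p'_e=o(1)$, and $v$ has degree $(1+o(1))y_vd_v$. So the convex set of attainable vectors reaches beyond every corner of the required box, in all coordinates at once. No hyperplane can then separate it from a point of the box.
\end{proof}

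\noindent By (a), Theorem~\ref{th:main} implies Theorem~\ref{th:dense}(i). In (b), the choices $\theta=\Delta$ and $\theta=\sqrt M$ give the examples of the Introduction.

\section{The Markov chain}\label{sec:chain}

In Sections \ref{sec:chain}--\ref{sec:stat} the sequence $d$ is as in Theorem~\ref{th:main}, and without loss of generality $\eps\le1/100$. Put
\[
K=(\log M)^{1/20},\quad h=(\log M)^{1/3},\quad \Lambda=\lceil M^\gamma\rceil,\quad \omega=M^{0.55},\quad Q=M^{1-1/k}.
\]
The letter $C$ denotes constants depending only on $k$, while the constants in $O(\cdot)$ may also depend on $\eps$. We fix $\gamma>0$ so small that $\Lambda^CM^{-\eps/2}\le\Lambda^{-10}$ for each of the finitely many $C$ that occur. Note that
\[
K^5=o(h),\qquad e^{O(h^2)}=\Lambda^{o(1)},\qquad Q^k=M^{k-1},\qquad (M/Q)^{k-1}=Q\ge M^{2/3}.
\]

\subsection{Groups and sites}

A vertex is {\em big} if its degree is at least $M^{3/5}$, and {\em small} otherwise. Partition the vertices greedily into {\em groups} $G_t$ of mass $D_t\ge M^{3/5}$, each consisting of at most one big vertex and of small vertices of total mass at most $3M^{3/5}$.

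Arrange the groups in a rooted tree of maximum degree at most $\Lambda$ and depth $O(1)$. Its edges are called {\em links}. The root is $0$, and the parent of $t$ is $t'$. Each link $\ell$ gets a family $\cS_\ell$ of $(k-1)$-sets disjoint from its two groups. For $S\in\cS_\ell$, the {\em site} $(\ell,S)$ is the set of all edges $S+u$ with $u$ in one of the two groups of $\ell$.

\begin{lemma}\label{lm:sites}
In expected polynomial time one can find families $\cS_\ell$ such that
\begin{enumerate}[{\rm (a)}]
\item the sites are pairwise disjoint;
\item each $S\in\cS_\ell$ has $\Delta q_S\le2$ and $q_S\le2/Q$, and hence $D_tq_S\le3$ for all $t$;
\item $K^{-O(1)}\Lambda^{-2}\le\sum_{S\in\cS_\ell}q_S\le2\Lambda^{-2}$;
\item the edges through $v$ that lie in sites have $\sum q_e\le4d_v/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be least such that $V_0=\{v:d_v\le\theta\}$ has mass at least $M/(2K)$. Take $p'$ for $d'=d$ and consider the edges at a vertex of degree $\Delta$. Those with another vertex of degree below $\theta$ carry weight at most $\Delta/2$. There are at most $(M/\theta)^{k-1}$ others. Hence $\theta^k\le\Delta\theta^{k-1}\le2M^{k-1}$, and (b) holds for every $S\subseteq V_0$.

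Split the groups into three collections that meet $V_0$ in sets $V_1,V_2,V_3$ of mass at least $M/(7K)$. Color the links properly with $\Lambda$ colors. Independently for each $(k-1)$-set inside some $V_j$, choose each color with probability $\Lambda^{-2}$, and no color with the remaining probability. For a link $\ell$ pick a collection $j$ containing neither of its groups, and let $\cS_\ell$ consist of the sets inside $V_j$ having the color of $\ell$.

Since $k\ge3$, an edge has at most one representation $S+u$ with $S\subseteq V_j$ and $u\notin V_j$. The links at the group of $u$ have different colors, so (a) holds. By the Chernoff bound, with high probability (c) holds and the colored sets through each $v$ have $\sum q_S\le 2d_v/(\Lambda M)$. These two bounds give (d). They can be checked, and we repeat the choice until they hold.
\end{proof}

\subsection{States and weights}

As in the configuration model \cite{Bo}, place $d_v$ {\em points} over each vertex $v$. A {\em block} is a set of $k$ points over $k$ distinct vertices. A {\em configuration} is a partition of all points into blocks lying over distinct edges. Every realization corresponds to exactly $\prod_v d_v!$ configurations.

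A {\em cell} is either a site $(\ell,S)$, with {\em base} $S$, or a single edge lying in no site, which is its own base. There are three kinds of {\em pieces}, each belonging to one cell:
\begin{itemize}
\item a block over an edge that lies in no site;
\item a {\em cluster}: two or more disjoint blocks over distinct edges of one site;
\item a {\em stub} of the site $(\ell,S)$: one point over each vertex of $S$, together with a {\em label}, which is one of the two groups of $\ell$.
\end{itemize}
We write $|f|$ for the number of points of the piece $f$. A {\em state} $X$ is a set of disjoint pieces, at most one from each cell. Uncovered points are {\em free}.

Let $s_t$ be the number of free points over $G_t$, and $N_{\ell t}$ the number of stubs of the link $\ell$ with label $t$. Put $I_t=s_t-\sum_{\ell}N_{\ell t}$, and let $z_t$ be the sum of these numbers over the subtree rooted at $t$. Thus
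\begin{equation}\label{eq:flux}
I_t=z_t-\sum_{c\text{ child of }t}z_c .
\end{equation}
We call $s_t,N_{\ell t},z_t$ the {\em statistics} of $X$. Adding $f$ changes their vector by a fixed vector $\delta_f$ with $\|\delta_f\|_1=O(|f|)$, because the depth is bounded. For the link $\ell=tt'$ we abbreviate $A_t=N_{\ell t}$ and $B_t=N_{\ell t'}$.

The weight of a state is a smooth function of its statistics. Put $W_t=D_t/\Lambda^2$ and $\sigma_t=D_t/\Lambda^5$, so that $\sigma_t\ge\omega$. Fix a piecewise polynomial $C^3$ function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-2,2]$ and $0$ outside $[-3,3]$. It is taken to be $0$ when its argument involves the logarithm of a non-positive number. Define
\begin{align*}
\Phi(z)&=h^2\sqrt{\omega^2+z^2},\qquad
J_t(N)=2\sigma_t\Big(1-\chi\Big(\frac4h\log\frac N{W_t}\Big)\Big),\\
R_t(A,B,z)&=\chi\Big(\frac z\omega\Big)\chi\Big(\frac1h\log\frac A{W_t}\Big)\chi\Big(\frac1h\log\frac B{W_{t'}}\Big)
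\log\frac{A!\,B!\,(D_t/D_{t'})^z}{(A+z)!\,(B-z)!},
\end{align*}
where $x!=\Gamma(x+1)$. Let $F_t(s)=\log s!$ for $s\ge\sigma_t$. Continue it smoothly by $F_t''(s)=(1-\chi(3s/\sigma_t))(\log s!)''$ for $0\le s\le\sigma_t$, and linearly for $s<0$. Since $0<(\log s!)''\le1/s$, for $s\ge0$ we have
\begin{equation}\label{eq:F}
0\le F_t''(s)\le \frac1s,\qquad \frac12\le\frac{e^{F_t'(s)}}{\max\{s,\sigma_t\}}\le2,\qquad F_t(s)\ge\log s!-\sigma_t .
\end{equation}
For a parameter $\zeta\in[-\omega,\omega]$, let $w(X)=e^{-U}$, where
\[
U=z_0\log\frac{D_0}Q+\Phi(z_0-\zeta)+\sum_{t\ne0}\Big(z_t\log\frac{D_t}{D_{t'}}+\Phi(z_t)-R_t(A_t,B_t,z_t)\Big)-\sum_tF_t(s_t)-\sum_{\ell,t}J_t(N_{\ell t}).
\]
Let $\nu$ be the probability distribution on states proportional to $w$.

\subsection{Completing a state}

Put $\hat A_t=A_t+z_t$ and $\hat B_t=B_t-z_t$. If $z_0=0$ and all these numbers are non-negative, we {\em complete} $X$ as follows. On each link $tt'$ relabel the stubs uniformly at random so that $\hat A_t$ of them get label $t$. By \eqref{eq:flux} there are now exactly $s_t$ stubs with label $t$. Match them uniformly to the free points over $G_t$. The sites are disjoint and a stub is alone in its site, so the result is a configuration.

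Call the link $tt'$ {\em normal} if $\hat A_t/W_t$ and $\hat B_t/W_{t'}$ lie in $[e^{-h},e^h]$. Let $\kappa$ be the sum of $e^{-\Phi(z)}$ over the integers $|z|\le\omega$. Put $\rho_t=e^{-\Phi(z_t)}\one[|z_t|\le\omega]$ for a normal link and $\rho_t=\kappa\one[z_t=0]$ for any other link. Define
\[
w^*(X)=e^{-\Phi(\zeta)}\prod_ts_t!\ \prod_{t\ne0}\rho_t\,\frac{A_t!\,B_t!}{\hat A_t!\,\hat B_t!}
\]
if $X$ can be completed, and $w^*(X)=0$ otherwise.

\begin{lemma}\label{lm:complete}
\begin{enumerate}[{\rm (a)}]
\item If the weight $w^*$ is pushed forward by the completion, then every configuration receives weight $e^{-\Phi(\zeta)}\kappa^{m}$, where $m$ is the number of links.
\item We always have $w^*\le w$. Equality holds if $z_0=0$, all $|z_t|\le\omega$, and all $|\log(N_{\ell t}/W_t)|\le h/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A configuration determines the unlabelled stubs, which come from its sites with exactly one block. It therefore determines $s_t,\hat A_t,\hat B_t$ and which links are normal. The states that can produce it differ only in their labels. On one link there are $\binom{A_t+B_t}{A_t}$ labellings with a given $z_t$, and each is relabelled correctly with probability $\binom{A_t+B_t}{\hat A_t}^{-1}$. The matchings are correct with probability $\prod_t 1/s_t!$. So all factorials cancel, and each link contributes $\sum_{z_t}\rho_t=\kappa$. (On a normal link all $|z_t|\le\omega$ are possible, as $\omega=o(e^{-h}W_t)$ for every group.)

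(b) Let $w^*(X)>0$ and compare the two weights factor by factor. On a normal link all cutoffs in $R_t$ equal $1$, and the factors agree. On any other link $z_t=R_t=0$, and the factor of $w^*$ is larger by $\kappa e^{\Phi(0)}\le3\omega$. For one of its two groups $j$ we have $J_j(N_{\ell j})=2\sigma_j$, and half of this bonus pays for the loss.

The factors $s_t!$ and $e^{F_t(s_t)}$ agree unless $s_t<\sigma_t$. In that case no link $\ell$ at $t$ is normal, and $N_{\ell t}\le s_t$, so $J_t(N_{\ell t})=2\sigma_t$. By \eqref{eq:F} the other half of this bonus pays for the loss. Under the last conditions of (b), all links are normal, all $s_t\ge\sigma_t$ and all bonuses vanish.
\end{proof}

So if we draw $X$ from $\nu$, accept it with probability $w^*(X)/w(X)$ and complete it, then an accepted output is exactly uniform. It remains to sample from $\nu$ and to prove the following.

\begin{keylemma}\label{lm:key}
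Some $\zeta\in[-\omega,\omega]\cap M^{-1}\mathbb Z$ has $\E_\nu[w^*/w]\ge M^{-32}$.
\end{keylemma}

\subsection{Transition rates}

The chain runs in continuous time. Each piece of $X$ is deleted at rate $1$. Each piece $f\notin X$ for which $X+f$ is a state is added at rate $c_f(X)=w(X+f)/w(X)$. This chain is irreducible and reversible with respect to $\nu$.

Regard the statistics as independent real variables of $U$. The usual estimates for the derivatives of $\log\Gamma$ give, for $i+j+l\le3$,
\begin{equation}\label{eq:R}
\partial_z^i\partial_A^j\partial_B^lR_t=O\big(h\omega^{1-i}(e^{3h}/W_t)^j(e^{3h}/W_{t'})^l\big),\qquad J_t^{(j)}=O\big(\sigma_t(e^h/W_t)^j\big).
\end{equation}
Hence the second and third partial derivatives of $U$ are $O(h^2/\omega)$ and $O(h^2/\omega^2)$, respectively, and $\partial U/\partial N_{\ell t}=o(1)$.

Let $\eta_0=\Phi'(z_0-\zeta)$ and $\eta_t=\Phi'(z_t)-\partial_zR_t$ for $t\neq0$. These numbers are $O(h^2)$, and
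\begin{equation}\label{eq:force}
\text{if $|z_t|\ge\omega/2$, then $\eta_t$ has the sign of $z_t$ and $|\eta_t|\ge h^2/3$,}
\end{equation}
with $z_0-\zeta$ in place of $z_t$ at the root. Let $\log y_t$ be the sum of the $\eta$'s along the path from the root to $t$, both ends included. So $y_t=e^{O(h^2)}$. Put $\phi_t=y_tD_te^{-F_t'(s_t)}/Q$. By \eqref{eq:F},
\begin{equation}\label{eq:phi}
\phi_t\le\Lambda^6/Q,\qquad s_t\phi_t\le2y_tD_t/Q .
\end{equation}
Write $\phi(f)$ for the product, over the points of $f$, of the $\phi_t$ of their groups. By Taylor's formula, adding one block $f$ (alone or to a cluster), or one stub $f$ with label $t$, multiplies the weight by
\begin{equation}\label{eq:rates}
(1+O(\Lambda/\omega))\,\phi(f)\qquad\text{or}\qquad(1+o(1))\,\frac{y_tD_t}Q\,\phi(f),
\end{equation}
respectively. Let $b=\Lambda^{14k}M^{1-k}$. Put $\bar c_f=b^j$ if $f$ consists of $j$ blocks, and $\bar c_f=D_tb$ for a stub with label $t$. Then $\Lambda^{8|f|}c_f(X)\le\bar c_f$ in every state.

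\begin{lemma}\label{lm:rates}
The sum of $\bar c_f$ is at most
\begin{enumerate}[{\rm (a)}]
\item $\Lambda^C$ over the pieces of one site, and also over the pieces through one point, hence $\Lambda^CM$ over all pieces;
\item $\Lambda^CM^{-\eps}$ over the pieces through two given points, and also over the pieces of one cell through one point;
\item $\Lambda^CM^{-1/15}$ over the clusters of one site that use an edge $S+u$ with $u$ small;
\item $o(1)$ over all clusters with more than $30$ blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each block weight $b$, and charge a stub to the $D_t$ blocks completing it. The blocks over $e$ weigh $\Lambda^{14k}q_e$. By Lemma~\ref{lm:sites}(b), a site has at most two edges $S+u$ with $u$ big, each with $q_e\le2$, and its other edges have $\sum q_e\le12M^{-1/15}$. So $\prod_e(1+\Lambda^{14k}q_e)\le\Lambda^C$ over a site. This proves (c) and the first part of (a). It also shows that extending prescribed blocks to a cluster in all possible ways costs a factor of at most $\Lambda^C$.

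At most $M^{k-1}$ blocks contain one point, at most $M^{k-2}$ contain two points, and $O(M^{k-1-\eps})$ contain one point and lie in a given cell. This gives the rest of (a) and (b); if the two points lie in different blocks of a cluster, the first block determines the cell of the second. Finally, the sum in (d) is at most $\Lambda^CM(\Lambda^CM^{-1/15})^{28}$.
\end{proof}

\section{Bochner's method}

We bound the relaxation time by the Bochner-type identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. For a function $g$ on states write $g_f=g(X+f)-g(X)$, and let $g_{ff'}$ be the second difference. The Dirichlet form of the generator $\mathcal L$ is $\mathcal E(g)=\E\sum_fc_fg_f^2$, where sums run over the pieces that can be added to $X$. Put $r_{ff'}=c_{f'}(X+f)/c_{f'}(X)$, which is $0$ if $f'$ cannot be added to $X+f$.

\begin{lemma}\label{lm:bochner}
Suppose that in every state and for all real numbers $u_f$,
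\begin{equation}\label{eq:criterion}
\sum_{f,f'}(1-r_{ff'})u_fu_{f'}\ge-\frac12\sum_fu_f^2/c_f .
\end{equation}
Then $\Var g\le2\mathcal E(g)$ for all $g$.
\end{lemma}
\begin{proof}
Write $\mathcal Lg=L^+-L^-$, where $L^+=\sum_fc_fg_f$ and $L^-=\sum_{f\in X}(g(X)-g(X-f))$. Reversibility gives
\begin{align*}
\E L^+L^-&=\E\sum_{f,f'}c_fc_{f'}r_{ff'}\,g_f(g_{f'}+g_{ff'}),\\
\E(L^-)^2&=\mathcal E(g)+\E\sum_{f,f'}c_fc_{f'}r_{ff'}(g_f+g_{ff'})(g_{f'}+g_{ff'}).
\end{align*}
Therefore
\[
\E(\mathcal Lg)^2=\mathcal E(g)+\E\sum_{f,f'}c_fc_{f'}\big((1-r_{ff'})g_fg_{f'}+r_{ff'}g_{ff'}^2\big)\ge\tfrac12\mathcal E(g).
\]
Apply this to the eigenfunctions of $\mathcal L$.
\end{proof}

\begin{theorem}\label{th:gap}
For every $\zeta$ the chain has spectral gap at least $1/2$. The same holds for the weights $\vartheta^{|X|}w(X)$ with $0<\vartheta\le1$, where $|X|$ is the number of pieces.
\end{theorem}
\begin{proof}
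The factor $\vartheta$ leaves $r_{ff'}$ unchanged and decreases $c_f$, so it is enough to verify \eqref{eq:criterion} for $\vartheta=1$. Fix $X$ and put $H_{ff'}=\nabla^2U[\delta_f,\delta_{f'}]$, so that $|H_{ff'}|\le\Lambda|f||f'|/\omega$. Decompose
\[
1-r_{ff'}=\big(|f\cap f'|+H_{ff'}\big)+P_{ff'}+E_{ff'} .
\]
Here $P_{ff'}$ is $0$ for pieces of different cells, $1$ within a site, and $1-H_{ff'}$ within any other cell. It is a non-negative constant on each cell, so $P$ is positive semidefinite.

\smallskip\noindent{\em The error term.} Let $f,f'$ be disjoint and in different cells. Then $r_{ff'}=e^{-H'}$, where $H'$ is a second difference of $U$. So $|H'|\le\Lambda|f||f'|/\omega$ and $|H'-H_{ff'}|\le\Lambda(|f||f'|/\omega)^2$. Also $e^{|H'|}\le\Lambda^{3|f|+3|f'|}$, since $\phi_t$ varies by a factor of at most $\Lambda^{5+o(1)}$ and $y_t$ by at most $\Lambda^{o(1)}$. For all other pairs $r_{ff'}=0$. Using $|f|^4\le\Lambda^{|f|}$, in every case we get
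\[
|E_{ff'}|\le\Lambda^C\,\Lambda^{4|f|+4|f'|}\,\frac{\epsilon_{ff'}}{(|f||f'|)^2},
\]
where
\[
\epsilon_{ff'}=\omega^{-2}+\omega^{-1}\one[f\cap f'\ne\emptyset\text{ or same site}]+\one[|f\cap f'|\ge2]+\one[f\cap f'\ne\emptyset\text{ and same cell}].
\]
Lemma~\ref{lm:rates} gives $\sum_{f'}\epsilon_{ff'}\bar c_{f'}\le\Lambda^C|f|^2M^{-\eps}$. Moreover
\[
2\Lambda^{4|f|+4|f'|}|u_fu_{f'}|\le\bar c_{f'}u_f^2/c_f+\bar c_fu_{f'}^2/c_{f'} .
\]
So the quadratic form of $E$ is $o(1)\sum_f u_f^2/c_f$.

\smallskip\noindent{\em The main term.} Let $\dot s_t,\dot N_{\ell t},\dot z_t$ be the coordinates of $\sum_fu_f\delta_f$. By Cauchy--Schwarz and \eqref{eq:F},
\[
\sum_{f,f'}|f\cap f'|u_fu_{f'}=\sum_{x\text{ free}}\Big(\sum_{f\ni x}u_f\Big)^2\ge\sum_tF_t''(s_t)\,\dot s_t^2 .
\]
This compensates the contribution of the terms $-F_t$ to $H$.

The function $\Phi$ is convex, and $\Phi''=\Omega(h^2/\omega)$ on the support of $R_t$. By \eqref{eq:R} this dominates $\partial_z^2R_t$. After an application of the inequality between arithmetic and geometric means, it also absorbs the part of the mixed derivatives involving $\dot z_t$. What remains of $R_t$ and $J_t$ is at least
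\[
-e^{O(h)}\sum_{\ell,t}\sigma_t\dot N_{\ell t}^2/W_t^2 .
\]
By \eqref{eq:phi} and \eqref{eq:rates}, the stubs counted by $N_{\ell t}$ have total birth rate at most $e^{O(h^2)}(D_t/Q)(M/Q)^{k-1}=e^{O(h^2)}D_t$. Hence $\dot N_{\ell t}^2\le e^{O(h^2)}D_t\sum u_f^2/c_f$, the sum being over these stubs. As $\sigma_tD_t/W_t^2=1/\Lambda$, the main term is at least $-o(1)\sum_fu_f^2/c_f$.
\end{proof}

\section{The stationary distribution}\label{sec:stat}

\subsection{General considerations}

Let $Y$ be one of the statistics. Theorem~\ref{th:gap} and Lemma~\ref{lm:rates}(a) give $\Var(e^{\tau Y/2})\le\tau^2\Lambda^CM\,\E e^{\tau Y}$ for $|\tau|\le1$. Iterating with $\tau,\tau/2,\tau/4,\dots$, as in \cite{AS}, yields $\E e^{\tau(Y-\E Y)}\le2$ for $\tau=\pm M^{-0.51}$. Thus
\begin{equation}\label{eq:conc}
\PP(|Y-\E Y|>M^{0.52})\le4\exp(-M^{0.01}).
\end{equation}
Denote means by bars. From now on $\eta_t,y_t,\phi_t$ are evaluated at the vector of means. Outside the exceptional events in \eqref{eq:conc}, this changes \eqref{eq:rates} only by a factor $1+O(M^{-0.02})$.

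Let $a_v$ be the fraction of the points over $v$ that are free, and $a_S=\prod_{v\in S}a_v$. Put
\[
\err(S)=M^{-\eps/2}+\Big|\E a_S-\prod_{v\in S}\E a_v\Big| .
\]

\begin{lemma}\label{lm:decouple}
\begin{enumerate}[{\rm (a)}]
\item For $j\in\{k-1,k\}$ and every vertex $u$, $\ \sum_{S\ni u,\,|S|=j}q_S\err(S)\le\Lambda^CM^{-\eps/2}d_uM^{j-k}$.
\item If the event $\mathcal A$ depends only on the content of one cell, with base $S$, then
$\E[\one_{\mathcal A}a_S]=\PP(\mathcal A)\prod_{v\in S}\E a_v+O(\Lambda^C\err(S))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Theorem~\ref{th:gap}, every signed sum $\sum_v\pm d_va_v$ has variance at most $\Lambda^CM$. So $\sum_vd_v|\Cov(a_v,Y)|\le\Lambda^C\sqrt M$ for every random variable $Y\in[0,1]$. For $S=\{u,v_2,\dots,v_j\}$, the difference in $\err(S)$ is at most $\sum_i|\Cov(a_{v_i},a_ua_{v_2}\cdots a_{v_{i-1}})|$. In the $i$th term, sum over $v_i$ first.

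(b) Let $v\in S$. By Lemma~\ref{lm:rates}(b) the cell is occupied with probability at most $\Lambda^CM^{-\eps}d_v$, and this also bounds $\Var\one_{\mathcal A}$. By Theorem~\ref{th:gap} and Lemma~\ref{lm:rates}(a), $\Var a_v\le\Lambda^C/d_v$. The standard deviation of $a_S$ is at most the sum of those of the $a_v$. Hence $|\Cov(\one_{\mathcal A},a_S)|\le\Lambda^CM^{-\eps/2}$.
\end{proof}

This allows us to compare $\nu$ with a model with independent edges, the $\beta$-model or maximum entropy model (cf.\ \cite{BH,GIMM}). For $v\in G_t$ define
\[
\lambda_v=\phi_td_v\E a_v,\qquad\psi_v=\log\frac{Q\lambda_v}{d_v},\qquad\lambda_S=\prod_{v\in S}\lambda_v,\qquad p_e=\frac{\lambda_e}{1+\lambda_e}.
\]
Then $\lambda_e=q_e\exp(\sum_{v\in e}\psi_v)$. By \eqref{eq:F},
\begin{equation}\label{eq:lambda}
\sum_{v\in G_t}\lambda_v=\bar s_t\phi_t\le\frac{2y_tD_t}Q,\qquad\quad \E a_v\le\frac{2e^{\psi_v}}{y_t}.
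\end{equation}
Reversibility says that $\PP(f\in X)=\E c_f(X)$, where $c_f=0$ if $f$ cannot be added. Sum this over the blocks over an edge $e$ that lies in no site, and use \eqref{eq:rates} and Lemma~\ref{lm:decouple}(b). The probability $P_e$ that some block lies over $e$ satisfies $P_e=\lambda_e(1-P_e)+O(\Lambda^Cq_e\err(e))$, that is,
\begin{equation}\label{eq:edge}
P_e=p_e+O(\Lambda^Cq_e\err(e)).
\end{equation}
Similarly, for a site with base $S$ whose link joins the groups $i$ and $j$,
\begin{equation}\label{eq:stub}
\PP(\text{stub with label }i)=(1+o(1))\frac{y_iD_i}Q\lambda_S\,\PP(\text{empty})+O(\Lambda^CD_iq_S\err(S)).
\end{equation}

A cluster with a marked block is obtained by adding that block either to a smaller cluster, or to a stub that is at the same time completed by a free point of its group. By \eqref{eq:phi} and \eqref{eq:rates} this completion, summed over the free points, multiplies the weight by $O(1)$. So for an edge $e$ of the site
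\begin{equation}\label{eq:siteedge}
P_e=O(\lambda_e+\Lambda^Cq_e\err(e)).
\end{equation}
By Lemma~\ref{lm:rates}(c), the only clusters of the site that are not negligible consist of two blocks, over $S+u$ for the big vertices $u$ of $G_i$ and $G_j$. The same operation therefore gives
\begin{equation}\label{eq:cluster}
\PP(\text{cluster})=O\Big(\frac{y_jD_j}Q\lambda_S\,\PP(\text{stub with label }i)+\Lambda^C\err(S)\Big).
\end{equation}
By Lemma~\ref{lm:decouple}(a), the errors in \eqref{eq:edge}--\eqref{eq:siteedge} add up to $O(\Lambda^{-10}d_v)$ over all edges and stubs containing a vertex $v$.

\subsection{Proof of the Key Lemma}

The main task is to improve the bound $\log y_t=O(h^2)$ to $o(h)$. This is where we need that $d$ is interior.

\begin{lemma}\label{lm:upper}
Let $T\ge0$. If the vertices with $\psi_v<-T$ have mass at most $M/(8K^2)$, then $\psi_u\le kT+\log(8K^2)$ for all $u$.
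\end{lemma}
\begin{proof}
Suppose that $u$ violates the bound, and take $p'$ for $d'=(1+1/K)d$. Among the edges at $u$, discard those lying in sites and those having another vertex with $\psi_v<-T$. They carry $p'$-weight at most $d_u/(4K)$. Every remaining edge has $\lambda_e\ge8K^2q_e\ge8Kp'_e$, so $p_e\ge(1-\frac1{8K})p'_e$. The sum of these $p_e$ is at least $(1+\frac1{2K})d_u$. This contradicts \eqref{eq:edge}, since $\sum_{e\ni u}P_e\le d_u$.
\end{proof}

\begin{lemma}\label{lm:stubs}
Let $\log K\le T=O(h^2)$. If all $|\psi_v|$ and $|\log y_t|$ are at most $T$, then all $|\log(\bar N_{\ell t}/W_t)|$ are $O(T)$.
\end{lemma}
\begin{proof}
For a site with base $S$ we have $\lambda_S/Q=e^{\pm O(T)}q_S$ and $D_tq_S\le3$. Adding up \eqref{eq:stub} and \eqref{eq:cluster} gives $1\le e^{O(T)}\PP(\text{empty})+\Lambda^C\err(S)$. Substitute this into \eqref{eq:stub}, sum over $\cS_\ell$, and use Lemmas \ref{lm:sites}(c) and \ref{lm:decouple}(a).
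\end{proof}

\begin{lemma}\label{lm:fields}
For every $\zeta$, all $|\psi_v|$ and $|\log y_t|$ are $O(K^5)$.
\end{lemma}
\begin{proof}
{\em Step 1: crude bounds.} By \eqref{eq:lambda}, $\sum_v\lambda_v\le e^{O(h^2)}M/Q$. Each point over $v$ is free or lies in a block or a stub. So \eqref{eq:lambda}--\eqref{eq:siteedge} give $d_v\le e^{O(h^2)}Q\lambda_v+o(d_v)$, whence $\psi_v\ge-O(h^2)$. By Lemma~\ref{lm:upper}, $|\psi_v|=O(h^2)$. By Lemma~\ref{lm:stubs},
\begin{equation}\label{eq:crude}
\bar N_{\ell t}=\Lambda^{o(1)}W_t .
\end{equation}
By Lemma~\ref{lm:sites}(d), the sites now contribute at most $\Lambda^{-1+o(1)}d_v$ both to the expected number of covered points over $v$ and to $\sum_{e\ni v}p_e$. Therefore
\begin{equation}\label{eq:mf}
d_v=d_v\E a_v+\sum_{e\ni v}p_e+O(\Lambda^{-1/2}d_v).
\end{equation}

\smallskip\noindent{\em Step 2: the upper bound on $\psi$.} Take $p'$ for $d'_v=(1+\operatorname{sgn}(\psi_v)/K)d_v$, and write $\psi(e)=\sum_{v\in e}\psi_v$. Multiplying \eqref{eq:mf} by $\psi_v$ and summing, we get
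\begin{equation}\label{eq:dual}
\frac1K\sum_vd_v|\psi_v|+\sum_v\psi_vd_v\E a_v=\sum_e(p'_e-p_e)\psi(e)+o(M).
\end{equation}
Each term on the right is at most $4K^2q_e$. Indeed, write $x=\psi(e)$.
\begin{itemize}
\item If $x\le0$, the term is at most $q_e|x|\exp(x)\le q_e$.
\item If $x>0$ and $q_e\ge1/(2K)$, it is at most $x\exp(-x)/q_e\le4K^2q_e$.
\item If $x>0$ and $q_e<1/(2K)$, then $p_e<p'_e$ forces $\lambda_e<2Kq_e$, so the term is at most $Kq_e\log(2K)$.
\end{itemize}
So the right hand side of \eqref{eq:dual} is at most $O(K^2M)$.

By \eqref{eq:lambda}, $\psi_v\ge\log y_t+\log(\E a_v/2)$ for $v\in G_t$. Using \eqref{eq:crude} and then \eqref{eq:flux}, the second sum on the left of \eqref{eq:dual} is at least
\[
\sum_t\bar s_t\log y_t-O(M)=\sum_t\bar I_t\log y_t-O(M)=\sum_t\bar z_t\eta_t-O(M).
\]
By \eqref{eq:force}, $\bar z_t\eta_t\ge-O(\omega h^2)$, and there are at most $M^{2/5}$ groups. So this sum is at least $-O(M)$, and $\sum_vd_v|\psi_v|=O(K^3M)$. Markov's inequality and Lemma~\ref{lm:upper} give $\psi_v\le O(K^5)$ for all $v$. Hence \eqref{eq:mf} implies
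\begin{equation}\label{eq:mf2}
(1-o(1))d_v\le d_v\E a_v+e^{O(K^5)}Q\lambda_v .
\end{equation}

\smallskip\noindent{\em Step 3: a maximum principle on the tree.} Let $t$ minimize $y_t$, and suppose that $y_t<1$. Then $\eta_t\le0$, and $\eta_c\ge0$ for the children $c$ of $t$. By \eqref{eq:flux} and \eqref{eq:force}, $\bar I_t\le3\Lambda\omega$. With \eqref{eq:crude} this gives $\bar s_t=o(D_t)$. Summing \eqref{eq:mf2} over $G_t$ and using \eqref{eq:lambda}, we obtain $y_t\ge e^{-O(K^5)}$.

Now let $t$ maximize $y_t$, and suppose that $y_t>1$. In the same way $\bar I_t\ge-3\Lambda\omega$, so $\bar s_t\ge\sigma_t$ by \eqref{eq:crude}. Then \eqref{eq:F} gives $\sum_{v\in G_t}\lambda_v\ge y_tD_t/(2Q)$, and Step 2 gives $y_t\le e^{O(K^5)}$.

Finally, \eqref{eq:lambda} and \eqref{eq:mf2} yield $\psi_v\ge-O(K^5)$.
\end{proof}

\begin{proof}[Proof of Key Lemma \ref{lm:key}]
Recall that $K^5=o(h)$. By Lemma~\ref{lm:fields} all $\eta_t$ are $o(h)$. So \eqref{eq:force} gives $|\bar z_0-\zeta|<\omega/2$ and $|\bar z_t|<\omega/2$ for $t\ne0$. By Lemma~\ref{lm:stubs} and \eqref{eq:conc}, with probability $1-\exp(-\Omega(M^{0.01}))$ we have
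\begin{equation}\label{eq:typical}
|z_0-\zeta|<0.6\,\omega,\qquad|z_t|\le\omega\ \ (t\ne0),\qquad|\log(N_{\ell t}/W_t)|\le h/2 .
\end{equation}
By Lemma~\ref{lm:complete}(b), it is enough to find $\zeta$ with $\PP(z_0=0)\ge M^{-31}$.

As $\zeta$ runs through the grid, $\PP(z_0\le0)$ goes from $1-o(1)$ to $o(1)$. One step changes each weight by a factor $e^{O(h^2/M)}$. So for some $\zeta$ this probability lies in $[1/3,2/3]$. Apply Theorem~\ref{th:gap} to $\one[z_0\le0]$. It shows that the expected number of pieces whose deletion takes $z_0$ from a non-positive to a positive value is at least $1/9$.

The number $z_0$ is always divisible by $k$. Deleting a stub raises it by $k$, and deleting a piece of $j$ blocks raises it by $kj$. A state has at most $M$ pieces, so Lemma~\ref{lm:rates}(d) gives $\PP(-30k<z_0\le0)\ge1/(10M)$. Hence for some $j<30$ the event that $z_0=-kj$ and \eqref{eq:typical} holds has probability at least $1/(400M)$. Every state in this event arises from a state with $z_0=0$ by adding $j$ stubs. By Lemma~\ref{lm:rates}(a), $1/(400M)\le(\Lambda^CM)^j\,\PP(z_0=0)$, as required.
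\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $Z(\vartheta)=\sum_X\vartheta^{|X|}w(X)$. Then $Z(0)=w(\emptyset)$, and $0\le(\log Z)'\le\sum_f\bar c_f\le M^2$ on $[0,1]$. In particular $\nu(\emptyset)\ge e^{-M^2}$. By Theorem~\ref{th:gap}, the chain started from the empty state is within distance $\xi$ of $\nu$ after time $O(M^2+\log(1/\xi))$.

To simulate the chain, propose each piece $f$ at rate $\bar c_f$ and accept it with probability $c_f/\bar c_f$. The clusters of a site need not be listed. Choose independently on each of its edges $e$ either nothing (weight $1$) or a uniform block (weight $\Lambda^{14k}q_e$), and discard the outcome if it is not a cluster. The total proposal rate is polynomial, and polynomially many bits of precision suffice.

For sampling, choose $\zeta$ uniformly from the grid, draw $X$, accept it with probability $w^*/w$ and complete it. Repeat until a state is accepted. By Lemma~\ref{lm:complete} the output would be uniform if $X$ had exactly the law $\nu$. By the Key Lemma, $M^{O(1)}\log(1/\xi)$ rounds suffice, and we run the chain in each round to a correspondingly smaller error.

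For counting, estimate $\E_\nu[w^*/w]$ for every $\zeta$ of the grid and keep the largest estimate. By the Key Lemma it has small relative error after polynomially many samples. For this $\zeta$ write $Z(0)/Z(1)$ as the product of the ratios $Z(\vartheta_i)/Z(\vartheta_{i+1})$, where $\vartheta_i=i/M^2$. Each ratio is at least $1/e$. It is also the mean of $(\vartheta_i/\vartheta_{i+1})^{|X|}\in[0,1]$ under a distribution covered by Theorem~\ref{th:gap}. So we can estimate $Z(1)$. Finally, by Lemma~\ref{lm:complete}(a),
\[
Z(1)\,\E_\nu[w^*/w]=e^{-\Phi(\zeta)}\kappa^m\,|\cH(d)|\prod_vd_v!\,.
\]
This proves the theorem. \qed

\section{The case of a smaller margin}

We now prove parts (ii) and (iii) of Theorem~\ref{th:dense}. The notation of Sections \ref{sec:chain}--\ref{sec:stat} is no longer in use. Encoding a problem by vertex weights goes back to \cite{DLMO}, and lattice obstructions on faces of the degree polytope were found by Liu \cite{Liu}. We create parity obstructions in its interior. They do not prevent a realization, but almost every realization overcomes them in the cheapest possible way, and that way is hard to find.

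\subsection{Construction}

We reduce from $k$-dimensional matching, which is NP-complete for $k\ge3$. An instance consists of disjoint sets $X_1,\dots,X_k$ of size $t$, with union $X$, and a family of tuples $T=(a_1,\dots,a_k)$ with $a_j\in X_j$. It has a perfect matching if and only if the all-one vector $\one\in\mathbb F_2^X$ is a sum of at most $t$ tuples.

Let $r$ be the number of elements plus the number of tuples, which we may assume to be large. For an integer $L$, chosen at the end, put
\[
\lambda=r\lceil\log L\rceil,\qquad g=\lambda^5,\qquad B=\lambda^{10k}.
\]
We assume that $L$ exceeds a sufficiently large fixed power of $\lambda$.

The vertices come in {\em classes} of size $L$, and each class has a weight $\beta$. The {\em type} $\tau$ of an edge is the multiset of its classes, also regarded as an integer vector. Its weight $\beta(\tau)$ is the sum of their weights. All the numbers $\xi$ below are independent and uniform on a sufficiently fine grid in $[0,1]$. There are five kinds of main classes, and each class also has a {\em syndrome} in $\mathbb F_2^X$:
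\[
\begin{array}{l|l|l}
\text{class}&\text{weight}&\text{syndrome}\\\hline
o&0&0\\
{[a]},\ a\in X&B\xi_a&\one_a\\
{[\bar a]},\ a\in X&-2B\xi_a&0\\
{[a_1a_2]},\text{ for each pair that starts a tuple}&-B(\xi_{a_1}+\xi_{a_2})&\one_{a_1}+\one_{a_2}\\
{[T]},\ T=(a_1,\dots,a_k)&B(\xi_{a_1}+\xi_{a_2}-\sum_{j\ge3}\xi_{a_j})-g&0
\end{array}
\]
To each class $w$ of the form $[\bar a]$ or $[T]$ we attach its own {\em gadget}. It consists of classes $y_i$ and $y_{ij}^m$, all of syndrome $0$, where $1\le i,j\le k-1$ and $0\le m\le J$. With new variables $\xi_{ij}$ of average $\bar\xi$, put
\[
\beta(y_{ij}^0)=\frac{\beta(w)}{(k-1)^2}+B(\xi_{ij}-\bar\xi),\qquad
\beta(y_{ij}^m)=\frac{\beta(y_{ij}^0)}{(1-k)^m},\qquad
\beta(y_i)=-\sum_j\beta(y_{ij}^0).
\]
Choose $J$ so that $(k-1)^J=O(B)$ and all $|\beta(y_{ij}^J)|\le1$. Altogether there are $N=O(\lambda^2)$ classes and $n=NL$ vertices.

Extend the syndrome additively to types and to integer vectors. The following types are called {\em free}:
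\begin{gather*}
(o,\dots,o),\quad([\bar a],[a],[a],o,\dots,o),\quad([a_1a_2],[a_1],[a_2],o,\dots,o),\quad(w,y_1,\dots,y_{k-1}),\\
(y_i,y_{i1}^0,\dots,y_{i,k-1}^0),\quad(y_{ij}^m,y_{ij}^{m+1},\dots,y_{ij}^{m+1}),\quad(y_{ij}^J,o,\dots,o).
\end{gather*}
They have syndrome $0$ and $|\beta|\le1$. A type is {\em odd} if its syndrome is not $0$. The odd types $([T],[a_1a_2],[a_3],\dots,[a_k])$, where $T=(a_1,\dots,a_k)$, are called {\em cheap}. Such a type has weight $-g$, and its syndrome is the tuple $T$.

\begin{lemma}\label{lm:lattice}
Every real vector $D$ indexed by the classes is a linear combination of free types whose coefficients have $\ell_1$-norm $O(B\|D\|_1)$. If $D$ is integral, has syndrome $0$ and has sum divisible by $k$, then the coefficients can be taken to be integers.
\end{lemma}
\begin{proof}
Eliminate the coordinates $[a_1a_2]$ and then the coordinates $[a]$, which in the integral case are even at that moment. Next eliminate each $w$ and its gadget from top to bottom, and finally $o$. The coefficients grow by a factor $O((k-1)^J)$.
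\end{proof}

\begin{lemma}\label{lm:generic}
With probability $1-o(1)$, every odd type that is not cheap has $|\beta|\ge(t+1)g$.
\end{lemma}
\begin{proof}
Let $\tau$ be such a type. We show that some variable $B\xi$ has a coefficient of size at least $1/(8k)$ in $\beta(\tau)$. The total failure probability is then $O(N^ktg/B)=o(1)$.

The type $\tau$ contains a class $[a]$ or $[a_1a_2]$, so at most $k-1$ of its entries lie in gadgets. If these are $y_1,\dots,y_{k-1}$ from the gadget of one class $w$, they contribute $-\beta(w)$. The table then shows that some $B\xi_a$ has a non-zero integer coefficient.

Otherwise write the contribution of each gadget as $\sum_{i,j} c_{ij}\beta(y^0_{ij})$. Some $y_i$ of this gadget is unused. Either one of the chains $(y_{ij}^m)_m$ below it is unused, or these chains take all $k-1$ entries and the other chains are untouched. In both cases some $c_{ij}$ is $0$. The coefficient of $B\xi_{ij}$ is $c_{ij}$ minus the average of the $c$'s. So we are done if some $|c_{ij}|\ge1/(4k)$.

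If not, the gadgets contribute less than $1/2$ to the coefficient of each $B\xi_a$. We are then done unless the main classes of $\tau$ contribute $0$ to all of them. For main classes other than $[T]$ these coefficients agree with the syndrome modulo $2$. As $\tau$ is odd, it must contain some $[T]$. For $j\ge3$ only $[a_j]$ has a positive coefficient at $\xi_{a_j}$, so $\tau$ contains $[a_3],\dots,[a_k]$. Its last entry must be $[a_1a_2]$. So $\tau$ is cheap, a contradiction.
\end{proof}

Fix weights as in this lemma. Let $\pi$ be the law of the random $k$-graph whose edges are independent, with odds $e^{\beta(\tau)}$ for type $\tau$. The probability of a $k$-graph is proportional to $\exp(\sum_v\beta_v\deg v)$, so $\pi$ is uniform on each $\cH(d)$. An edge of odd type is a {\em fault} if it is in the less likely of its two states, and its {\em cost} is $|\beta(\tau)|$. Let $\pi_0$ be $\pi$ conditioned on having no faults.

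A degree sequence is {\em balanced} if the degrees within each class differ by at most one. For a vector $D$ of class sums, let $P(D)$ be the $\pi_0$-probability of any one balanced sequence with these sums. By Lemma~\ref{lm:hinge}, no sequence with these sums is more likely.

For every type $\tau$ let $m_\tau$ be a most likely number of edges of this type under $\pi_0$. By Lemma~\ref{lm:lattice} we can change the numbers of the free types by $O(BNL)$ in total so that every coordinate of $D^0=\sum_\tau m_\tau\tau$ is within $2k$ of $L/2$ modulo $L$. The count of a free type is binomial with variance $\Theta(L^k)$, so the modified counts occur together with probability at least $n^{-O(N^k)}$. There are at most $n^{kn}$ degree sequences. Hence
\begin{equation}\label{eq:P0}
P(D^0)\ge e^{-O(n\log n)} .
\end{equation}
Put $D^1=D^0+\sum_{a\in X}\one_{[a]}$, and let $d^0,d^1$ be balanced sequences with class sums $D^0,D^1$. They can be computed in time polynomial in $n$.

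\begin{lemma}\label{lm:margin}
Both $d^0$ and $d^1$ have margin $\lambda^{-13k}$.
\end{lemma}
\begin{proof}
Spread $m_\tau$ evenly over the edges of type $\tau$. This fractional $k$-graph has values in $[1/4,3/4]$ on the free types, and its degrees are within $2$ of $d^0$ and $d^1$. We want to change them by a given vector $x$.

The class sums of $x$ can be produced by Lemma~\ref{lm:lattice}, changing each free edge by $O(BNL^{1-k}\|x\|_\infty)$. The remainder $x'$ has sum zero on each class $c$. Pick a free type containing $c$, and add to each of its edges $e$ a suitable common multiple, of order $L^{1-k}$, of $\sum_{v\in e\cap c}x'_v$. This produces $x'$ on $c$ and changes no other degree. So every $x$ with $\|x\|_\infty=o(L^{k-1}/(BN))$ is feasible, and $BN^k=O(\lambda^{12k})$.
\end{proof}

\subsection{Counting the realizations}

\begin{lemma}\label{lm:flat}
Suppose that $D-D^0$ has syndrome $0$, sum divisible by $k$, and $\|D-D^0\|_1\le L/8$. Then $|\log P(D)-\log P(D^0)|\le\|D-D^0\|_1$.
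\end{lemma}
\begin{proof}
By the Chernoff bound and a union bound, the following fails with $\pi_0$-probability $e^{-\Omega(L^2)}$: inside every vertex set containing at least $L/5$ vertices of each class, every free type has density within $L^{-1/2}$ of its edge probability.

Let $\|D'-D^0\|_\infty\le L/4$ and let $\tau$ be free. Count pairs consisting of a balanced $k$-graph with sums $D'$ and an absent edge of type $\tau$ whose vertices all have the lower degree of their class. Adding this edge multiplies the probability by $e^{\beta(\tau)}$. It gives a bijection onto the pairs consisting of a balanced $k$-graph with sums $D'+\tau$ and a present edge of type $\tau$ on vertices of the higher degree. The number of ways to choose a balanced sequence together with such a $k$-set is the same on both sides. By the density property,
\[
P(D'+\tau)=(1+O(L^{-1/2}))P(D'),
\]
provided that one of the two probabilities is at least $e^{-L^{3/2}}$.

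Split $D-D^0$, without cancellation, into vectors $\pm2k\one_c$ and a remainder of norm at most $2kN$. Apply Lemma~\ref{lm:lattice} to each part. This gives a walk from $D^0$ to $D$ with $O(B\|D-D^0\|_1)$ steps $\pm\tau$ that stays within $\ell_\infty$-distance $L/4$ of $D^0$. By \eqref{eq:P0} and induction the proviso holds along the whole walk. Since $BL^{-1/2}=o(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}{\rm (ii)} and {\rm (iii)}]
For a set $F$ of edges of odd types, let $\partial F$ be the change of degrees caused by turning them into faults. For $i=0,1$,
\[
\pi(\text{the degrees are }d^i\text{ and the faults are }F)=\pi(\text{no fault})\,e^{-\mathrm{cost}(F)}\,\pi_0(\deg=d^i-\partial F).
\]
We measure these probabilities in units of $\pi(\text{no fault})P(D^0)$.

Under $\pi_0$ the syndrome of the class sums is constant. So the last factor vanishes unless $F$ has syndrome $0$ (for $i=0$) or $\one$ (for $i=1$). In all cases it is at most $P(D^0)\exp(O(\lambda^3)(t+|F|))$. This follows from Lemma~\ref{lm:flat} if $k(t+|F|)\le L/8$, and from \eqref{eq:P0} otherwise. Each fault costs at least $g$, and there are at most $n^{km}$ sets of size $m$. So for $1\le j\le t+1$ the sets of cost at least $jg$ contribute at most
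\[
\sum_{m\ge1}n^{km}\exp\big(O(\lambda^3)(t+m)-g\max\{m,j\}\big)\le e^{-jg+O(\lambda^4)}\le e^{-(j-1/4)g}
\]
units. In particular, $d^0$ has probability $1+o(1)$ units.

A set of syndrome $\one$ and cost below $(t+1)g$ consists of at most $t$ cheap edges, so it describes a perfect matching. If there is no perfect matching, then $d^1$ has probability at most $e^{-(t+3/4)g}$ units. If there is one, realize it by $t$ cheap edges on vertices of the higher degree. Then $d^1-\partial F$ is balanced, and Lemma~\ref{lm:flat} shows that $d^1$ has probability at least $e^{-tg-2kt}$ units.

Thus if a perfect matching exists, the faults of almost every member of $\cH(d^1)$ reveal one, and a sampler would find it. Also, $|\cH(d^1)|/|\cH(d^0)|$ equals the ratio of the two probabilities times a known factor, so an FPRAS would tell the two cases apart. Either algorithm solves the matching problem in randomized time $L^{O(1)}$.

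It remains to choose $L$, using Lemma~\ref{lm:margin}. For (iii), let $L$ be a sufficiently large fixed power of $r$. Then $\lambda^{-13k}\ge n^{-\eps}$, and we get $\mathrm{NP}\subseteq\mathrm{BPP}$, hence $\mathrm{NP}=\mathrm{RP}$. For (ii), let $L=\lceil\exp(r^a)\rceil$ with a small constant $a>0$. Then $\lambda^{-13k}\ge(\log n)^{-26k/a}$, and the running time is $\exp(O(r^a))$. Since $3$-SAT reduces to $k$-dimensional matching with polynomial blow-up, this is subexponential in the number of variables once $a$ is small enough.
\end{proof}

\end{document}
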